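\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Local Constancy in Families of Mod $p$ Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an \'etale local system with coefficients in $\FF_q[\![T]\!]$ on the unit polydisc over a $p$-adic field is constant on a smaller polydisc, whose radius depends only on the field and, polynomially, on the rank. Using this, we determine the coefficient rings for which Kisin's local constancy theorem holds.
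\end{abstract}

\maketitle

\section{Introduction}

Krasner's lemma says that a finite \'etale algebra over a $p$-adic field $K$ is unchanged by a small perturbation of its equations. Kisin \cite{Kisin} extended it to families of Galois representations. If $\LL$ is an \'etale local system on a variety $X/K$, with finite coefficients or with $\ell$-adic coefficients for a prime $\ell\neq p$, then the Galois representation $\LL_x$ is a locally constant function of $x\in X(K)$.

For $\ell=p$ this fails, already for the Kummer extension on the multiplicative group. Every finite quotient of the local system is constant near a given point, but the neighbourhoods shrink. Dwork and Robba \cite{DR} bounded their size from below in terms of the degree of the corresponding cover, and a bound of this kind is the basis of L\"utkebohmert's $p$-adic Riemann existence theorem \cite{Lut}. These bounds tend to zero as the degree grows.

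There remain the infinite coefficient rings in which $p$ is nilpotent, such as $\FF_q[\![T]\!]$ and the special fibres of deformation rings. Over a point, the $p$-adic Hodge theory of representations with such coefficients has been studied by Bellovin \cite{Bel}, with a view to the boundary of eigenvarieties. We know of no earlier result deciding whether they are locally constant in families. Geometry suggests that they are not. Over $\mathbb{C}_p$, let a generator of the Galois group of a Kummer tower act by $1+T$; the resulting local system of rank one is trivial on no disc. We prove that over $K$ itself this cannot happen, in any rank.

\medskip

Here are the precise statements. Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$, and let $\DD^d(s)$ be the closed $d$-dimensional polydisc of radius $|p|^s$ over $K$. We call a local system on $\DD^d(s)$ \emph{constant} if it is the pull-back of its fibre at the origin.

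\medskip

\noindent{\bf Theorem A.} \emph{There is a constant $s_K$, depending only on $K$, with the following property. Let $\calO$ be a complete discrete valuation ring, of characteristic $0$ or $p$, with finite residue field of characteristic $p$. Every local system of rank $n$ over $\calO/p^a$ on $\DD^d(0)$ is constant on $\DD^d(s)$ for all integers}
\[ s\geq s_K+3\log_pn+a+2\log_2a. \]

\noindent The point is that $\calO$ does not appear in the bound. For $\calO=\FF_q[\![T]\!]$ and $a=1$, the theorem trivializes an infinite tower on a single polydisc. For local systems over a finite extension $E$ of $\QQ_p$, it gives congruences between nearby fibres that are uniform in $E$, whereas restriction of scalars and \cite{DR} give a radius depending on $n[E:\QQ_p]$. The bound must depend on $K$ and must grow at least like $\log_pn$ and like $a$ (\S\ref{ss:optimal}).

\medskip

\noindent{\bf Theorem B.} \emph{Let $R$ be a complete noetherian local ring with finite residue field. The following are equivalent.
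\begin{enumerate}
\item Every local system over $R$ on a smooth rigid space $X/K$ is constant on some polydisc around each point of $X(K)$.
\item For every such local system $\LL$, the isomorphism class of $\LL_x$ is locally constant on $X(K)$.
\item The prime $p$ is invertible or nilpotent in $R$.
\end{enumerate}}

\medskip

The proof uses the geometric Sen operator, or Higgs field \cite{Sen,Fal,RC}. Liu and Zhu \cite{LZ} showed that it is nilpotent for $p$-adic local systems defined over $K$. A local system modulo $p$ need not lift to characteristic zero over $K$. On a curve it does lift geometrically, but Galois conjugation preserves the lift only modulo $p$. We show that this is enough to bound the eigenvalues of its Sen operator (the Key Lemma, Lemma \ref{lem:key}). The reason is that the coefficient of degree $i$ of the characteristic polynomial varies in a family like a quantity of degree $i-1$ (Proposition \ref{prop:variation}). A large eigenvalue would thus give an almost invariant vector in a nontrivial Tate twist, which Tate's estimates exclude.

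Two further steps lead back to the local system. In \S\ref{ss:descent} we descend the Sen module to a bounded layer of the Kummer tower with almost no loss of integrality; this is similar in spirit to the Frobenius antecedents of Christol and Dwork \cite{CD}. In \S\ref{ss:criterion} we use the result to describe the cover by equations $x^{(p)}=xP$, as in Katz \cite[\S4.1]{Katz}, and extend its sections by Hensel's lemma. That argument is modelled on the ramification bounds of Fontaine \cite{Fon} and Caruso--Liu \cite{CL}.

\medskip

\noindent{\bf\textsc{Notation}}. Let $C$ be the completion of an algebraic closure of $K$, and $\chi\colon G_K\to\ZZ_p^\times$ the cyclotomic character. Valuations are normalized by $v(p)=1$, and we fix compatible elements $p^t\in C$ for $t\in\QQ$. Tate algebras carry the Gauss valuation. The valuation of a vector or a matrix is the least valuation of an entry, and a superscript $+$ denotes the elements of non-negative valuation.

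Local systems are locally free of finite rank. On a connected affinoid they are continuous representations of the profinite \'etale fundamental group. Let $\Pi(s)$ be the fundamental group of $\DD^d(s)_C$ at the origin. A local system is constant on $\DD^d(s)$ if and only if $\Pi(s)$ acts trivially on it. Indeed, if a finite \'etale cover splits over $C$, the Taylor series of its sections have coefficients in the residue fields of the fibre over the origin.

\section{Covers of a disc}

\subsection{Two reductions}

\begin{lem}\label{lem:abelian}
A continuous homomorphism from $\Pi(s)$ to a profinite abelian group killed by $p^b$ is trivial on $\Pi(s+b+2)$. A continuous homomorphism from $\Pi(s)$ to a pro-$\ell$ group, $\ell\neq p$, is trivial.
\end{lem}

\begin{proof}
It suffices to treat characters of order dividing $p^b$, or $\ell$. A Tate algebra is factorial, so such a character comes from a root of a unit $f$, and we may assume $f(0)=1$. Then $v(f-1)>0$, so $f$ has an $\ell$-th root. On $\DD^d(s+b+2)$ we have $v(f-1)>b+2$, so the binomial series for $f^{1/p^b}$ converges.
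\end{proof}

Give $K(t_1^{1/p^\infty},t_2^{1/p^\infty},\dots)$ the Gauss valuation, and let $K'$ be the completed maximal unramified extension of its completion. It is discretely valued, with algebraically closed residue field.

\begin{lem}\label{lem:line}
Let $Y\to\DD^d(0)$ be finite \'etale. If its pull-back along $z\mapsto(t_1z,\dots,t_dz)$ splits geometrically over $\DD^1(s)_{K'}$, then $Y$ splits over $\DD^d(s)_C$.
\end{lem}

\begin{proof}
Expand a function on $Y_C$ at a point over the origin as $\sum f_i$, with $f_i$ homogeneous of degree $i$. By hypothesis $v(f_i(t_1,\dots,t_d))+is\to\infty$. Since $v(f_i(t_1,\dots,t_d))$ is the Gauss valuation of $f_i$, the expansion converges on $\DD^d(s)$. Hence there is a section through every point over the origin.
\end{proof}

From here to the end of \S\ref{s:lift} we assume that $d=1$ and that the residue field $\kappa$ of $K$ is algebraically closed.

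\subsection{The generic point}
Let $\calK$ be the completion of $K(z)$ for the Gauss valuation, and $\Omega$ the completion of an algebraic closure of $\calK$. Let $F$ be the closure of $C(z)$ in $\Omega$, let $\Fbar\subset\Omega$ be its algebraic closure, and put $G=\Gal(\Fbar/F)$. There is an exact sequence
\[ 1\to G\to G_\calK\to G_K\to1. \]
The group $G$ is a decomposition group in the absolute Galois group of $C(z)$. By Tsen's theorem it has cohomological dimension at most $1$. Therefore continuous homomorphisms from $G$ lift through surjections of profinite groups with pro-$p$ kernel \cite[I.3.4]{Serre}.

Choose compatible $p^j$-th roots $z_j$ of $z$ and compatible primitive $p^j$-th roots of unity $\zeta_j$. Define the surjection $c\colon G\to\ZZ_p$ by $g(z_j)=\zeta_j^{c(g)}z_j$. Put
\[ F_j=F(z_j),\qquad G_j=c^{-1}(p^j\ZZ_p),\qquad H=\ker c, \]
and let $\tau\in G/H$ satisfy $c(\tau)=1$. The completion $F_\infty$ of $\bigcup F_j$ is perfectoid, and has an orthogonal decomposition
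\begin{equation}\label{eq:decomp}
F_\infty=\widehat{\bigoplus}_{\alpha\in\ZZ[1/p]\cap[0,1)}Fz^\alpha .
\end{equation}
On $Fz^\alpha$, the element $\tau$ acts by a root of unity whose order is the denominator of $\alpha$.

We use almost purity in the following form \cite[\S6.6]{GR}. If $H'\subseteq H$ is open and normal and $\eta>0$ is rational, there are finitely many integral elements $a_i,b_i\in\Fbar^{H'}$ with
\begin{equation}\label{eq:purity}
\sum_ia_i\,h(b_i)=\begin{cases}p^\eta&h\in H',\\0&h\in H-H'.\end{cases}
\end{equation}
In particular $\Fbar^{H'}$ contains an element of valuation $\geq-\eta$ whose trace under $H/H'$ is $1$. Averaging against such elements gives, for $y\in\Omega$ and every $\eta>0$,
\begin{equation}\label{eq:AST}
v(hy-y)\geq t\ \text{ for all }h\in H\quad\Longrightarrow\quad v(y-y_0)\geq t-\eta\ \text{ for some }y_0\in F_\infty.
\end{equation}

\begin{lem}\label{lem:cocycle}
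Let $y\in F$ and $\beta\in\Omega$. If $v(c(g)y+(g-1)\beta)\geq t$ for all $g\in G$, then $v(y)\geq t$.
\end{lem}

\begin{proof}
By (\ref{eq:AST}) there is $\beta_0\in F_\infty$ with $v(\beta-\beta_0)\geq t-\eta$. Then $v(y+(\tau-1)\beta_0)\geq t-\eta$. The component of this element at $\alpha=0$ in (\ref{eq:decomp}) is $y$. Let $\eta$ tend to $0$.
\end{proof}

The next lemma is where we use that $K$ is discretely valued.

\begin{lem}\label{lem:Tate}
There is $t_K\geq0$ such that, for $i\geq1$ and $y\in F$, if $v(\gamma y-\chi(\gamma)^iy)\geq t$ for all $\gamma\in G_K$, then $v(y)\geq t-t_K-v(i)$.
\end{lem}

\begin{proof}
A lift to $\calK$ of a $\kappa$-basis of $\kappa(z)$ is an orthonormal basis of $F$ over $C$ fixed by $G_K$. So we may assume $y\in C$. By Ax's theorem \cite{Ax} we may assume, at the cost of a constant, that $y$ lies in the completion of $K(\mu_{p^\infty})$.

For large $l$, this completion is a topological direct sum $K(\mu_{p^l})\oplus X_l$, stable under a generator $\gamma$ of $\Gal(K(\mu_{p^\infty})/K(\mu_{p^l}))$, and $v((\gamma-1)x)\leq v(x)+t_0$ on $X_l$ with $t_0$ independent of $l$ \cite[\S3.1]{Tate}. Fix $l$ with $v(\chi(\gamma)-1)>\max(t_0,1)$. Then $\gamma-\chi(\gamma)^i$ raises valuations by at most $t_0$ on $X_l$, and by exactly $v(\chi(\gamma)-1)+v(i)$ on $K(\mu_{p^l})$. The lemma follows.
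\end{proof}

\subsection{A splitting criterion}\label{ss:criterion}
The dimension of $W$ plays no role in the following statement.

\begin{prop}\label{prop:split}
Let $\WW$ be a local system over $\FF_p$ on $\DD^1(0)_C$, and $W$ the associated representation of $G$. Put $\eps=1/(5p)$. Suppose that the $G_j$-invariants of $W\otimes\Omega^+/p$ generate an $\Omega^+$-submodule containing $p^\eps(W\otimes\Omega^+/p)$. Then $\Pi(j+6)$ acts trivially on $\WW$.
\end{prop}

\begin{proof}
\emph{Step 1: the equations.} Let $N=\dim W$, and let $\omega(g)$ be an integer matrix lifting the action of $g$. By Nakayama's lemma, lifts of finitely many invariants generate a lattice containing $p^\eps(\Omega^+)^N$. As $\Omega^+$ is a valuation ring, $N$ of them form a basis of this lattice. We obtain $U\in M_N(\Omega^+)$ with
\[ v(U^{-1})\geq-\eps,\qquad\omega(g)g(U)\equiv U\pmod p\quad(g\in G_j). \]
Write $U^{(p)}$ for the entrywise $p$-th power. It satisfies the same congruence as $U$, and $U^{(p)}(p^\eps U^{-1})^{(p)}\equiv p^{1/5}\pmod p$. Thus $P=U^{-1}U^{(p)}$ satisfies
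\[ v(P)\geq-\eps,\qquad v(P^{-1})\geq-1/5,\qquad v(gP-P)\geq1-2\eps\quad(g\in G_j). \]
By (\ref{eq:AST}) there is $P_0$ over $F_\infty$ with $v(P-P_0)\geq1-3\eps$. On each summand of (\ref{eq:decomp}) outside $F_{j+4}$, the operator $\tau^{p^j}-1$ is a scalar of valuation at most $p^{-4}\leq\eps$. Discarding these components of $P_0$, we get $Q\in M_N(F_{j+4})$ with $v(P-Q)\geq1-4\eps\geq3/5$.

\emph{Step 2: their solutions.} Let $B$ be $\Omega$ or a Tate algebra over $\Omega$, and let $Q'\in M_N(B)$ satisfy $v(Q'-P)\geq3/5$. Then $v(Q'^{-1})\geq-1/5$. For a row vector $u\in\ZZ^N$, consider $\Phi(x)=x^{(p)}Q'^{-1}$ on the ball $v(x-uU)\geq2/5$ in $B^N$. Since $(uU)^{(p)}\equiv uUP\pmod p$, the point $\Phi(uU)$ lies in the ball. For $x,x'$ in the ball we have $v(x^{(p)}-x'^{(p)})\geq v(x-x')+2/5$. So $\Phi$ is a contraction, and $x^{(p)}=xQ'$ has a unique solution in the ball.

Take $B=\Omega$ and $Q'=Q$, and call the solution $x_u$. Its entries lie in $\Fbar$, since the equations define a finite scheme. It depends only on $u$ modulo $p$. It also determines $u$ modulo $p$, because $v(uU)\leq\eps$ when $u\not\equiv0$. By uniqueness, $g(x_u)=x_{u\omega(g^{-1})}$ for $g\in G_{j+4}$. So the field generated over $F_{j+4}$ by the entries of the $x_u$ contains the extension $F_W$ of $F$ cut out by $W$.

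\emph{Step 3: convergence.} Extend $\partial=d/dz$ to $\Fbar$, and let $\calT y=\sum(\partial^iy/i!)w^i$. This defines a ring homomorphism $\calT\colon\Fbar\to\Omega[\![w]\!]$. Put $s=j+6$ and $B=\Omega\langle w/p^s\rangle$. For $y\in F_{j+4}$ we have $v(\partial y)\geq v(y)-j-4$, and so $v(\partial^iy/i!)+is\geq v(y)+i$. Hence $\calT y\in B$ and $v(\calT y-y)\geq v(y)+1$.

Step 2 therefore applies to $Q'=\calT Q$, and gives a solution in $B^N$ with constant term $x_u$. The formal series $\calT x_u$ is another such solution. The Jacobian matrix $p\operatorname{diag}(x_u^{p-1})-Q$ is invertible, so the two agree. The elements $y\in\Fbar$ with $\calT y\in B$ form a ring containing $F_{j+4}$, and hence a field. This field contains $F_W$.

We finish with Dwork's transfer argument. Let $Y$ be the total space of $\WW$ and $f\in\calO(Y)$. The algebra $\calO(Y)\otimes_{C\langle z\rangle}F$ is a product of subfields of $F_W$, and its spectral norm restricts to the supremum norm of $\calO(Y)$. Thus $p^{is}\partial^if/i!$ tends to $0$ uniformly on $Y$. The Taylor series of $f$ at every point over the origin converges on $\DD^1(s)$, so $Y$ splits there.
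\end{proof}

\section{The Sen operator}\label{s:Sen}

\subsection{Some facts from Sen theory}
Let $A$ be a Tate algebra over $C$, and put $A_L=A\widehat\otimes_CL$ for a closed subfield $L\supseteq C$ of $\Omega$. Let $\rho\colon G\to\GL_n(A^+)$ be a continuous homomorphism. Then $G$ acts on $M=A_\Omega^n$ by the isometries $g\cdot x=\rho(g)g(x)$.

\begin{prop}\label{prop:Sen}
There are an open normal subgroup $G'\subseteq G$, a matrix $U\in\GL_n(A_\Omega^+)$, and a matrix $\Theta\in M_n(A_\Omega)$ fixed by $G'$, such that
\begin{equation}\label{eq:Sen}
\rho(g)g(U)=U\exp(c(g)\Theta)\qquad(g\in G').
\end{equation}
The endomorphism $\theta=U\Theta U^{-1}$ of $M$ is independent of all choices and commutes with $G$.
\end{prop}

\begin{proof}
This is Sen's theorem \cite{Sen}, with coefficients as in \cite[\S3.2]{BC}. We recall how the argument applies here. Choose a finite Galois extension $L/F$ with $\rho\equiv1\pmod{p^2}$ on $G_L$. Almost \'etale descent, which needs only (\ref{eq:purity}), gives a basis $U_0\equiv1\pmod p$ of $M$ fixed by $H\cap G_L$.

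For some $j_0$ we have $LF_\infty=LF_{j_0}\otimes_{F_{j_0}}F_\infty$. For $j\geq j_0$ put $\tau_j=1\otimes\tau^{p^j}$. Then (\ref{eq:decomp}) gives a decomposition $LF_\infty=LF_j\oplus X_j$, such that the projections and the inverse of $\tau_j-1$ on $X_j$ are bounded independently of $j$. The matrix of $\tau_j$ in the basis $U_0$ tends to $1$. For large $j$ we can therefore remove its $X_j$-component by successive approximation. This gives a basis $U\equiv1\pmod p$ in which $\tau_j$ has a matrix $E\equiv1\pmod{p^2}$ over $A_{LF_j}$. Take $G'=G_{LF_j}$ and $\Theta=p^{-j}\log E$.

Given a second pair $(U',\Theta')$, the matrix $Y=U^{-1}U'$ satisfies $g(Y)=\exp(-c(g)\Theta)Y\exp(c(g)\Theta')$ on an open subgroup. After enlarging $L$, it has entries in $A_{LF_\infty}$, and its $X_j$-component satisfies the same equation for $\tau_j$. For large $j$ the bound on $(\tau_j-1)^{-1}$ forces this component to vanish. Hence $\Theta Y=Y\Theta'$, which proves independence. Applying this to $(\rho(g)g(U),g(\Theta))$ for $g\in G$ shows that $\theta$ commutes with $G$.
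\end{proof}

It follows that $\theta$ is compatible with homomorphisms of Tate algebras, and that
\[ \det(X-\theta)=X^n+h_1X^{n-1}+\dots+h_n,\qquad h_i\in A_F. \]
Define
\[ \mu=\mu(\rho)=\max_i\bigl(-v(h_i)/i\bigr)\in\QQ\cup\{-\infty\}. \]
Thus $-\mu$ is the least valuation of an eigenvalue of $\theta$.

Suppose that $j-\mu>1/(p-1)$. By the Cayley--Hamilton theorem $\exp(p^j\theta)$ converges, so $g*x=\exp(-c(g)\theta)\,g\cdot x$ is a second semilinear action of $G_j$ on $M$. Its invariants are
\[ D_j=\{x\in M^H:\ \tau^{p^j}x=\exp(p^j\theta)x\}. \]
This module is stable under $\tau$. The columns of $U$ are fixed by an open subgroup for the action $*$. So, by Galois descent, $D_j$ is a finite torsion-free $A_{F_j}$-module of rank $n$, and
\begin{equation}\label{eq:layers}
D_{j+1}=\bigoplus_{i=0}^{p-1}z_{j+1}^iD_j.
\end{equation}

\subsection{Descent in the Kummer tower}\label{ss:descent}
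The obvious projections in (\ref{eq:layers}) involve division by $p$, which would destroy all information modulo $p$. We use the isometry $\tau$ to show that the decomposition is nearly orthogonal.

Let $k$ be the least integer with $p^k\geq2n^2$. In the next three statements, $j\geq k$ is an integer and $b$ is a rational number with
\begin{equation}\label{eq:b}
\frac1{p-1}+\frac1n\leq b\leq\frac p{p-1},\qquad b\leq j-\mu.
\end{equation}
These conditions remain true when $j$ is increased.

\begin{lem}\label{lem:small}
For $x\in D_j$ and $0\leq t\leq j$,
\[ v\bigl((\tau^{p^t}-1)x\bigr)\geq v(x)+(p^t-n+1)\,b/p^j. \]
\end{lem}

\begin{proof}
Put $e=b/p^j$, so that $e\leq v(\zeta_j-1)$, and let $\Delta=p^{-e}(\tau-1)$. Let $E$ and $E_j$ be the fraction fields of $A_F$ and $A_{F_j}$. The valuation extends to the $n$-dimensional $E_j$-vector space $D_j\otimes E_j$, on which $\tau$ acts $E$-linearly.

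Since $\tau^{p^j}=\exp(p^j\theta)$ on this space, every eigenvalue $\lambda$ of $\tau$ satisfies $v(\lambda^{p^j}-1)\geq b$. If $v(\lambda-1)<e$, we would have $v(\lambda^{p^j}-1)=p^jv(\lambda-1)<b$. Hence $\Delta$ is integral over $E^+$. The module $N=\sum_{l\geq0}E_j^+\Delta^lx$ is therefore finitely generated, and so free of rank at most $n$.

We have $\Delta(fy)=\tau(f)\Delta y+\Delta(f)y$, and $\Delta$ preserves $E_j^+$ and its maximal ideal $\mathfrak m$. So the modules $N_i=\mathfrak mN+\sum_{l<i}E_j^+\Delta^lx$ satisfy $\Delta N_i\subseteq N_{i+1}$. They increase strictly until they reach $N$, and thus $N_n=N$. By Nakayama's lemma, $x,\Delta x,\dots,\Delta^{n-1}x$ generate $N$. As $\tau$ is an isometry, it follows that
\[ v(\Delta^lx)\geq v(x)-(n-1)e\qquad\text{for all }l\geq0. \]
Finally, $\tau^{p^t}-1=\sum_{l\geq1}\binom{p^t}lp^{le}\Delta^l$. If $v(l)=u$, the coefficient of $\Delta^l$ has valuation at least $t-u+p^ue$. This is non-increasing in the integer $u\leq j$, so it is at least $p^te$.
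\end{proof}

\begin{lem}\label{lem:orth}
If $x=\sum_{i=0}^{p-1}z_{j+1}^ix_i$ with $x_i\in D_j$, then $v(x_i)\geq v(x)-p^{k-j}$ for all $i$.
\end{lem}

\begin{proof}
Let $\xi=\zeta_{j+1}^{p^k}$, so that $v(\xi-1)=p^{k-j}/(p-1)$, and put $\nabla=(\tau^{p^k}-1)/(\xi-1)$. Since $(n-1)b<p^k/n$, we have
\[ (p^k-n+1)\,b/p^j>p^{k-j}(b-1/n)\geq v(\xi-1). \]
By Lemma \ref{lem:small}, $\nabla$ strictly raises valuations on $D_j$. For $y\in D_j$,
\[ \nabla(z_{j+1}^iy)=z_{j+1}^i\Bigl(\frac{\xi^i-1}{\xi-1}\,y+\xi^i\nabla y\Bigr), \]
so $\nabla-i$ strictly raises valuations on $z_{j+1}^iD_j$.

Choose $i$ with $v(x_i)$ minimal, and let $\Psi$ be the product of the $\nabla-l$ for $0\leq l<p$, $l\neq i$. This operator preserves valuations on the $i$-th summand of (\ref{eq:layers}) and strictly raises them on the others. So $v(\Psi x)=v(x_i)$. On the other hand $\tau$ is an isometry of $D_{j+1}$, and so $v(\Psi x)\geq v(x)-(p-1)v(\xi-1)$.
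\end{proof}

\begin{prop}\label{prop:descent}
Put $\eta=p^{k-j}$.
\begin{enumerate}
\item The $A_\Omega^+$-module generated by $D_j^+$ contains $p^{3\eta}M^+$.
\item For $x\in D_j^+$ and $g\in G_j$, we have $v(g\cdot x-x)\geq b-\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be a column of $U$. Apply (\ref{eq:purity}) to $H'=H\cap G'$, and put $y_i=\sum_{h\in H/H'}h\cdot(b_iu)$. Then $\sum a_iy_i=p^\eta u$. Each $y_i$ is integral, and is fixed for the action $*$ by $H$ and by an open subgroup. So it lies in $D_J^+$ for some $J\geq j$.

Apply Lemma \ref{lem:orth} at the levels $J-1,\dots,j$. This writes $y_i$ as a finite sum of terms $z^\alpha x_\alpha$, with $x_\alpha\in D_j$ and $v(x_\alpha)\geq-\sum_{l\geq j}p^{k-l}\geq-2\eta$. The columns of $U$ generate $M^+$, so (1) follows.

For (2), take $t=j$ in Lemma \ref{lem:small} and use $(n-1)b\leq p^k$. This gives the bound for the isometry $\tau^{p^j}$, and hence for the closed group that it generates.
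\end{proof}

\begin{cor}\label{cor:norm}
If $p^\mu\geq8pn^3$, then $v(\theta)\geq-\mu-2/n$.
\end{cor}

\begin{proof}
Let $j$ be the least integer with $j-\mu\geq\frac1{p-1}+\frac1n$, and let $b=\min(j-\mu,\frac p{p-1})$. Then (\ref{eq:b}) holds and $b\geq j-\mu-1/n$. Since $p^k<2pn^2$, we have $j\geq k$ and $4\eta<1/n$. Proposition \ref{prop:descent} gives
\[ v(\exp(p^j\theta)-1)\geq b-4\eta>b-1/n\geq1/(p-1). \]
Taking the logarithm, we find $v(p^j\theta)\geq b-1/n\geq j-\mu-2/n$.
\end{proof}

\subsection{The variation of the characteristic polynomial}
Sen proved that the $h_i$ vary analytically \cite{Sen2}. We need a bound for their derivatives. Let $S$ be one of the variables of $A$, up to a scalar, and denote $\partial/\partial S$ by a dot.

\begin{prop}\label{prop:variation}
If $v(\dot\rho(g))\geq0$ for all $g\in G$, then $v(\dot h_i)\geq(i-1)v(\theta)$.
\end{prop}

\begin{proof}
Let $q(X)=X^{i-1}+h_1X^{i-2}+\dots+h_{i-1}$. Then $v(q(\theta))\geq(i-1)v(\theta)$, and differentiating $\det(X-\Theta)$ gives $\dot h_i=-\tr(q(\Theta)\dot\Theta)$. Define
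\[ f(g)=\tr\bigl(q(\theta)\dot\rho(g)\rho(g)^{-1}\bigr)\qquad(g\in G). \]
Since $q(\theta)$ commutes with $G$, this is a cocycle $G\to A_\Omega$. It satisfies $v(f(g))\geq(i-1)v(\theta)$.

For $g\in G'$ put $E=\exp(c(g)\Theta)$. Differentiating (\ref{eq:Sen}) gives
\[ \dot\rho(g)\rho(g)^{-1}+\rho(g)\,g(\dot UU^{-1})\,\rho(g)^{-1}=\dot UU^{-1}+U\dot EE^{-1}U^{-1}. \]
Multiply by $q(\theta)$ and take the trace. By cyclicity of the trace, the last term contributes $c(g)\tr(q(\Theta)\dot\Theta)$. With $\beta=\tr(q(\theta)\dot UU^{-1})$ we obtain
\[ f(g)+c(g)\dot h_i+(g-1)\beta=0\qquad(g\in G'). \]
The left side is a cocycle on all of $G$. It factors through the finite group $G/G'$, and so is a coboundary. After changing $\beta$, the identity holds for all $g\in G$. Now apply Lemma \ref{lem:cocycle} to each coefficient.
\end{proof}

\section{Lifting to characteristic zero}\label{s:lift}

\subsection{The Key Lemma}
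Let $\FF$ be a finite field of characteristic $p$ and fix an embedding $W(\FF)\to\calO_K$. Let $m\geq1$, and put
\[ \Lambda=\FF[T]/(T^m),\qquad\widetilde\Lambda=W(\FF)[\![T]\!],\qquad A=C\langle T/p^{1/m}\rangle. \]
The natural map $\widetilde\Lambda\to A^+$ is continuous, so \S\ref{s:Sen} applies to representations of $G$ over $\widetilde\Lambda$. We let $G_\calK$ act on $A_\Omega$ through the coefficients of the powers of $T$.

\begin{lem}[Key Lemma]\label{lem:key}
Let $\overline\rho\colon G_\calK\to\GL_n(\Lambda)$ be a continuous homomorphism, and let $\rho\colon G\to\GL_n(\widetilde\Lambda)$ be any continuous lift of its restriction to $G$. Then
\[ \mu(\rho)\leq t_K+5+3\log_pn. \]
\end{lem}

\begin{proof}
Write $\mu_0=\mu(\rho)$. We may assume that $p^{\mu_0}\geq8p^2n^3$. Let $\gamma\in G_\calK$. We first show that
\begin{equation}\label{eq:almost}
v\bigl(\chi(\gamma)^{-i}\gamma(h_i)-h_i\bigr)\geq-(i-1)\mu_0-2\qquad(1\leq i\leq n).
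\end{equation}

\emph{Step 1: the conjugate lift.} Lift $\overline\rho(\gamma)$ to $B\in\GL_n(\widetilde\Lambda)$, and put $\rho'(g)=B\rho(\gamma^{-1}g\gamma)B^{-1}$. This is a second lift of $\overline\rho|_G$. We have $c(\gamma^{-1}g\gamma)=\chi(\gamma)^{-1}c(g)$. So if $(U,\Theta)$ satisfies (\ref{eq:Sen}) for $\rho$, then $(B\gamma(U),\chi(\gamma)^{-1}\gamma(\Theta))$ satisfies it for $\rho'$. The characteristic polynomial attached to $\rho'$ thus has coefficients $\chi(\gamma)^{-i}\gamma(h_i)$.

\emph{Step 2: a family joining the two lifts.} The homomorphism
\[ \widetilde\Lambda[\![S_1,S_2]\!]\to\widetilde\Lambda\times_\Lambda\widetilde\Lambda,\qquad f\mapsto\bigl(f(0,0),f(p,T^m)\bigr), \]
is surjective. As $G$ has cohomological dimension at most $1$, the pair $(\rho,\rho')$ lifts to a representation over $\widetilde\Lambda[\![S_1,S_2]\!]$. Substitute $S_1=S$ and $S_2=(T^m/p)S$, noting that $v(T^m/p)=0$. For every rational $\sigma>0$ we get a continuous representation of $G$ over $A\langle S/p^\sigma\rangle^+$, whose derivative in $S$ is integral. For $\sigma\leq1$, its values at $S=0$ and $S=p$ are $\rho$ and $\rho'$.

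Write the coefficients of its characteristic polynomial as $\sum_lh_{i,l}S^l$. The $h_{i,l}\in A_F$ do not depend on $\sigma$, and $h_{i,0}=h_i$. The invariant $\mu$ of the family is
\[ \mu(\sigma)=\max_{i,l}\frac{-v(h_{i,l})-l\sigma}i\geq\mu_0. \]
This formula defines a continuous, non-increasing, piecewise linear function on $(0,\infty)$. By Corollary \ref{cor:norm} and Proposition \ref{prop:variation},
\begin{equation}\label{eq:coeff}
v(l)+v(h_{i,l})+(l-1)\sigma\geq-(i-1)\mu(\sigma)-2\qquad(l\geq1).
\end{equation}
This holds for rational $\sigma>0$, and so by continuity for all $\sigma>0$.

\emph{Step 3: we have $\mu(1/2)=\mu_0$.} Suppose not. Then for every $\sigma\leq1/2$ the maximum defining $\mu(\sigma)$ is attained only at pairs $(i,l)$ with $l\geq1$. For such a pair, (\ref{eq:coeff}) gives $v(l)\geq\mu(\sigma)-2$, and so $l\geq p^{\mu(\sigma)-2}$. Away from the break points we therefore have $-\mu'(\sigma)=l/i\geq p^{\mu(\sigma)-2}/n$, that is,
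\[ \frac d{d\sigma}\,p^{-\mu(\sigma)}\geq\frac{\ln p}{p^2n}>\frac1{2p^2n}. \]
The function $p^{-\mu(\sigma)}$ is positive on $(0,1/2]$, so $p^{-\mu(1/2)}\geq1/(4p^2n)$. This contradicts $p^{\mu_0}\geq8p^2n^3$.

\emph{Step 4: conclusion.} Put $\sigma=1/2$ in (\ref{eq:coeff}). Since $(l+1)/2\geq v(l)$, we find $v(h_{i,l}p^l)\geq-(i-1)\mu_0-2$ for $l\geq1$. By Step 1, $\sum_{l\geq1}h_{i,l}p^l=\chi(\gamma)^{-i}\gamma(h_i)-h_i$. This proves (\ref{eq:almost}).

As $\gamma$ was arbitrary, Lemma \ref{lem:Tate} applies to each coefficient of $h_i$, and gives
\[ v(h_i)\geq-(i-1)\mu_0-2-t_K-v(i). \]
Choose $i$ with $v(h_i)=-i\mu_0$. Then $\mu_0\leq t_K+2+\log_pn$.
\end{proof}

\section{Local constancy}

\subsection{The main theorem}
We return to arbitrary $K$ and $d$.

\begin{proof}[Proof of Theorem A]
First let $\LL$ have rank $n$ over $\Lambda=\FF[T]/(T^m)$. By Lemma \ref{lem:line}, we may replace $K$ by $K'$ and assume that $d=1$. The generic fibre of $\LL$ is a representation $\overline\rho\colon G_\calK\to\GL_n(\Lambda)$. Put
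\[ j=\lceil t_K+9+3\log_pn\rceil,\qquad\delta=\frac1{15p},\qquad m'=\lceil\delta m\rceil. \]
Let $W$ be the $\FF_p$-representation of $G$ underlying $\overline\rho$ modulo $T^{m'}$. We check the hypothesis of Proposition \ref{prop:split}. The module $W\otimes_{\FF_p}\Omega^+/p$ is the direct sum of the modules $W\otimes_\FF\Omega^+/p$, one for each embedding $W(\FF)\to\calO_K$. It suffices to treat one of them.

Lift $\overline\rho|_G$ to a representation $\rho$ over $\widetilde\Lambda$. By the Key Lemma $j-\mu(\rho)\geq2$, so (\ref{eq:b}) holds with $b=p/(p-1)$. Also $\eta=p^{k-j}\leq2p^{-8}$, which gives $3\eta\leq\delta$ and $b-\eta\geq1$. By Proposition \ref{prop:descent}, each standard basis vector $u$ of $M$ satisfies
\[ p^\delta u=\sum f_ix_i,\qquad f_i\in A_\Omega^+, \]
where the $x_i\in M^+$ are fixed by $G_j$ modulo $pM^+$.

For $l<m'$, the coefficient of $T^l$ in an element of $A_\Omega^+$ has valuation at least $-l/m>-\delta$. So, modulo $T^{m'}$, both $p^\delta f_i$ and $p^\delta x_i$ have coefficients in $\Omega^+$, and the vectors $T^lp^\delta x_i$ define $G_j$-invariants of $W\otimes_\FF\Omega^+/p$. Their $\Omega^+$-span contains all the vectors $p^{3\delta}T^lu$. Since $3\delta=\eps$, Proposition \ref{prop:split} shows that $\Pi(j+6)$ acts trivially on $\LL/T^{m'}$.

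The kernel of reduction from $\GL_n(\Lambda/T^{2l})$ to $\GL_n(\Lambda/T^l)$ is abelian and killed by $p$. After $\lceil\log_2(15p)\rceil$ applications of Lemma \ref{lem:abelian}, we find that $\Pi(s_0)$ acts trivially on $\LL$, where
\[ s_0=j+6+3\lceil\log_2(15p)\rceil. \]
This number does not depend on $\FF$ or on $m$.

Now let $\calO$ be as in the theorem. If $\calO=\FF[\![T]\!]$, apply the above for every $m$. Otherwise $\calO/p\cong\FF[T]/(T^m)$ for some $m$, which settles the case $a=1$. For $b\leq b'\leq2b$, the kernel of $\GL_n(\calO/p^{b'})\to\GL_n(\calO/p^b)$ is abelian and killed by $p^{b'-b}$. By Lemma \ref{lem:abelian}, passing from $\LL/p^b$ to $\LL/p^{b'}$ increases $s$ by at most $b'-b+2$. We reach $\LL$ with $s=s_0+a-1+2\lceil\log_2a\rceil$.
\end{proof}

\begin{cor}
Let $\mathcal X$ be a smooth scheme over $\calO_K$, and let $s$ be as in Theorem A. If $x,y\in\mathcal X(\calO_K)$ are congruent modulo $p^{s+1}$, then $\LL_x\cong\LL_y$ for every $\calO$ and every local system $\LL$ of rank $n$ over $\calO/p^a$ on $\mathcal X_K$.
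\end{cor}

\begin{proof}
The points congruent to $x$ modulo $p$ form a polydisc $\DD^d(0)$ centred at $x$, and $y$ lies in $\DD^d(s)$.
\end{proof}

\subsection{General coefficient rings}

\begin{proof}[Proof of Theorem B]
Clearly (1) implies (2).

Assume (3). A rational point of a smooth space has a polydisc neighbourhood, so consider a local system on $\DD^d(0)$ with fibre $V=R^n$. Suppose first that the residue characteristic of $R$ is $\ell\neq p$. The residual local system is finite, so it is constant on some $\DD^d(s)$. Then $\Pi(s)$ acts through a pro-$\ell$ group, and hence trivially by Lemma \ref{lem:abelian}.

Suppose next that $R$ is a domain of characteristic $p$. If it is a finite field, Theorem A applies. If not, the primes $\mathfrak q$ with $\dim R/\mathfrak q=1$ have zero intersection, and each $R/\mathfrak q$ has finite normalization of the form $\FF[\![T]\!]$. Theorem A gives one value of $s$ that works for all $\mathfrak q$. So $\Pi(s)$ acts trivially on $V$.

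If $p$ is nilpotent in $R$, choose ideals $0=I_0\subset\dots\subset I_t=R$ with $I_i/I_{i-1}\cong R/\mathfrak p_i$ for primes $\mathfrak p_i$. Then $I_iV/I_{i-1}V\cong V/\mathfrak p_iV$, so some $\Pi(s)$ acts trivially on all these quotients. They are killed by $p$. The image of $\Pi(s)$ therefore has a filtration of length at most $t$ by closed normal subgroups, with abelian quotients killed by $p$. By Lemma \ref{lem:abelian}, $\Pi(s+3t)$ acts trivially. This proves (1).

Finally, if (3) fails then $\ZZ_p\subseteq R$. Let $\LL$ be the Kummer extension of $R$ by $R(1)$ on the multiplicative group. The group $G_{K(\mu_{p^\infty})}$ acts trivially on $\LL_1$. A principal unit $x$ that is not a root of unity has a nonzero class in $H^1(K,\QQ_p(1))$, and this group injects into $H^1(K(\mu_{p^\infty}),\QQ_p(1))$. So $G_{K(\mu_{p^\infty})}$ acts nontrivially on $\LL_x$, and (2) fails at the point $1$.
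\end{proof}

\subsection{Optimality}\label{ss:optimal}
Consider the cover $y^{p^j}=1+pz$ of $\DD^1(0)$. A section over $\DD^1(s)_C$ is bounded by $1$, and its linear coefficient has valuation $1-j$. So the cover splits only if $s\geq j-1$. Over $C$ it is the cover cut out by each of the following local systems:
\begin{enumerate}
\item its permutation representation, of rank $p^j$ over $\FF_p$;
\item the Kummer extension, of rank $2$ over $\ZZ/p^j$;
\item if $\mu_{p^j}\subset K$, the character over $\FF_p[T]/(T^{p^j})$ that sends a generator to $1+T$.
\end{enumerate}
The first shows that the radius in Theorem A must decrease at least like $1/n$; we do not know whether our exponent $3$ can be lowered to $1$. The second shows that the coefficient of $a$ is optimal. The third shows that $s_K$ cannot be chosen independently of $K$. Letting $j$ tend to infinity, it also shows that both theorems fail over $C$.

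\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra 15 (1970).

\bibitem{Bel} R. Bellovin, \emph{Galois representations over pseudorigid spaces}, arXiv:2002.06687.

\bibitem{BC} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).

\bibitem{CL} X. Caruso and T. Liu, \emph{Some bounds for ramification of $p^n$-torsion semi-stable representations}, J. Algebra 325 (2011).

\bibitem{CD} G. Christol and B. Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier 44 (1994).

\bibitem{DR} B. Dwork and P. Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. 256 (1979).

\bibitem{Fal} G. Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005).

\bibitem{Fon} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$}, Invent. Math. 81 (1985).

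\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973.

\bibitem{Kisin} M. Kisin, \emph{Local constancy in $p$-adic families of Galois representations}, Math. Z. 230 (1999).

\bibitem{LZ} R. Liu and X. Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).

\bibitem{Lut} W. L\"utkebohmert, \emph{Riemann's existence problem for a $p$-adic field}, Invent. Math. 111 (1993).

\bibitem{RC} J. E. Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid analytic spaces}, arXiv:2205.02016.

\bibitem{Sen} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980).

\bibitem{Sen2} S. Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. 127 (1988).

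\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Tate} J. Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967.

\end{thebibliography}

\end{document}
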